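\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rbar}{\bar{\mathcal{R}}}
\newcommand{\ep}{\hfill$\Box$}
\newenvironment{algo}{\par\medskip\hrule\smallskip\noindent}{\par\smallskip\hrule\medskip}

\begin{document}

\title{Distributed Scheduling with Optimal, Size-Independent Delay\\ under the SINR Interference Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed algorithms that reach the whole rate region of a wireless network usually pay for it with a convergence time, and delays, that explode with the number of links. Chaporkar and Proutiere showed that near-optimal throughput can be achieved under the SINR model without message passing, and left convergence time and delay open. We settle these questions for networks of bounded density with power-law path loss, in any dimension. We give a single algorithm whose only feedback is the interference measured at each receiver, and which knows neither the topology, nor the number of links, nor the load. Suppose that the arrival rates are at distance $\eps$ from the boundary of the rate region. Then {\it every link has mean backlog and mean delay $O(1/\eps)$, after a transient of $\exp(\mathrm{poly}(1/\eps))$ slots, and neither bound depends on the size of the network}. The order $1/\eps$ is already forced by one isolated link. Under a standard complexity assumption, no computationally efficient algorithm, even a centralized one, can reduce the transient to $\exp(\eps^{-o(1)})$.
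\end{abstract}

\section{Introduction}

A medium access algorithm for a large wireless network faces three requirements. It should sustain every load that a central controller could sustain. It should keep packets waiting for a short time only. And it should run on the little that each transmitter can observe. The Maximum Weighted Scheduling (MWS) algorithm of Tassiulas and Ephremides \cite{TE} meets the first requirement, but it is centralized. Adaptive CSMA \cite{JW,JSSW} meets the first and the third when interference is described by a graph. Its guarantees rest on the mixing of a Markov chain over the schedules of the whole network, which can be extremely slow in large networks \cite{LM,Zocca}.

Chaporkar and Proutiere \cite{CP} showed that the first and third requirements remain compatible under the SINR model, where interference is cumulative and has unbounded range. Their convergence proof exhibits a sequence of updates that has positive probability and involves all the links. They left the convergence time, and its effect on delays, as an open problem. For arbitrary networks there are complexity obstacles to a good answer \cite{STT}. Actual networks, however, are laid out in space, and this leads to the following question:

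\medskip
{\it Can a fully distributed algorithm reach the entire rate region of a geometric SINR network, with a convergence time and delays that do not grow with the number of links?}
\medskip

We use {\it fully distributed} in the sense of \cite{CP}. No link ever decodes anything sent by another link, and a transmitter learns only the interference level at its own receiver. The {\it rate region} is the largest one, obtained by combining power control and time sharing. A rate vector has {\it slack} $\eps$ if it stays in this region when $\eps$ is added to every coordinate.

The answer is positive. Our main result, Theorem~\ref{th:main}, gives one algorithm that is throughput-optimal, and that keeps the mean backlog and the mean delay of each link below $C_0A/\eps$ at all times $t\ge\exp(\eps^{-C})$. Here $\eps$ is the slack of the arrival rates, which the algorithm does not know, $A$ bounds the arrivals in a slot, $C_0$ is an absolute constant, and $C$ depends on the propagation model but not on the network. In the fully backlogged setting of \cite{CP}, all $N$ links reach their target rates within $O(\log N)$ slots for fixed slack. We also show that the order of the delay and the form of the transient cannot be improved.

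The algorithm is built on a procedure that we name {\it Call-and-Vote}. Once in a while a link emits a burst of power, and the links that sense it try random powers in one slot of the frame. The links affected by this trial then emit random bursts, at a rate that reflects what they gained or lost. The trial is kept if bursts for gains outnumber bursts for losses. The analysis involves no mixing time. We attach to each link a potential in which distant links are discounted, and we show that it contracts at a rate independent of $N$. The procedure also treats all the slots of a frame alike. As a result, every slot of its output is an unbiased sample from a nearly optimal time sharing, which is what yields the delay $O(1/\eps)$.

The paper is organized as follows:\\
(i) Section 2 reviews earlier work, and Section 3 sets up the model.\\
(ii) Section 4 describes Call-and-Vote and the effect of one of its rounds.\\
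(iii) Section 5 bounds its convergence time.\\
(iv) Section 6 derives the throughput-optimal algorithm and its delay.\\
(v) Section 7 gives the lower bounds. All proofs are in the appendix.

\section{Related work}

Most results on delay concern interference graphs. There, centralized MWS has average delay $O(1/\eps)$ under suitable conditions \cite{LJM}. The constant-step adaptive CSMA algorithm of \cite{JSSW} uses update periods of length $\exp(\Theta(N^2\eps^{-1}\log(N/\eps)))$. Fast mixing gives small delays on a fraction of the rate region \cite{JLNSW}. Closest to our goal, Shah and Shin \cite{SS} obtain size-independent delay on graphs of polynomial growth. They partition the network into small pieces, by a procedure that exchanges messages over several hops. Lotfinezhad and Marbach \cite{LM} obtain delay $O(\eps^{-3})$ on the torus with uniform traffic, by a mean-field analysis that rests on additional assumptions. Interleaving many independent CSMA chains reduces the steady-state delay \cite{HL,KLE,LYSYY}, but does not remove the need for each chain to converge. Our use of independent runs in Section 6 follows the same idea.

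Under the SINR model, the algorithms of \cite{LML,QZC} approach optimal performance by exchanging messages. The algorithm of \cite{AHM} needs no messages, and guarantees a fraction of the rate region. The algorithms of \cite{CP}, and completely uncoupled learning rules \cite{RR}, need no messages and are near-optimal, but they come with no size-independent bound. The mixing time bounds in \cite{RR} are exponential in $N$. We know of no earlier algorithm for this model that combines the full rate region, the absence of messages, and size-independent convergence or delay.

Several of our ingredients are borrowed. Trying a random schedule and keeping it if it is better is due to Tassiulas \cite{Tas}. A local version for matchings appears in \cite{SBS}, and a version for powers in \cite{LML}. Triggering exploration by sensed interference comes from \cite{CP}. Exponential costs are classical in fractional packing \cite{PST}. Our vote is related to the estimation of sums from minima of exponential variables \cite{MS}. The random partition used in the analysis is that of \cite{CKR,FRT}.

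\section{Models and Preliminaries}

\subsection{Network model}

Let $V$ be a set of $N$ links. Powers lie in $[0,1]$, and $g_{ij}$ is the gain from transmitter $i$ to receiver $j$. Under the power vector $p$, link $j$ sees interference $I_j(p)=\sum_{i\ne j}g_{ij}p_i$ and can send at rate
$$
r_j(p)=f\Big(\frac{g_{jj}p_j}{N_0+I_j(p)}\Big).
$$
Here $N_0>0$, and $f$ is nondecreasing and Lipschitz with $f(0)=0$. A multiple of $\log(1+x)$ is the main example. Units are chosen so that $r_j\le1$.

The geometry is described by a pseudometric $\rho$ on $V$, with balls $B(j,s)=\{i:\rho(i,j)\le s\}$. We fix constants $G\ge1$ and $1\le d<\alpha\le\alpha'$, and assume:
\begin{itemize}
\item[(A1)] $|B(j,s)|\le Gs^d$ for all $j$ and all $s\ge1$.
\item[(A2)] $g_{jj}\le G$, and $G^{-1}(1+\rho(i,j))^{-\alpha'}\le g_{ij}\le G(1+\rho(i,j))^{-\alpha}$ for $i\ne j$.
\end{itemize}
These assumptions hold for links of bounded length placed arbitrarily in $\mathbb{R}^d$, with bounded density, bounded path loss of exponent $\alpha>d$, and bounded shadowing. The gains need not be symmetric.

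Time is slotted, and the links share the slot counter. Transmitter $j$ knows $g_{jj}$. In each slot it learns $I_j$ exactly, and hence its rate. Links have private random coins and no identifiers. They do not know $N$, $\rho$ or the cross gains.

\medskip\noindent
{\bf Notation.} The constant $A\ge1$ bounds target rates and arrivals per slot. The {\it class} of the network is the tuple $(d,\alpha,\alpha',G,N_0,f,A)$, which algorithms may use. The letter $C$ denotes constants that depend only on the class and may change from line to line. We put $\kappa_{ij}=(1+\rho(i,j))^{-\alpha}$, so that $\kappa_{jj}=1$, and $\sigma=\frac12\min(1,\alpha-d)$. From (A2), and from (A1) summed over dyadic shells,
\begin{equation}\label{eq:lip}
|r_j(p)-r_j(p')|\le C\sum_i\kappa_{ij}|p_i-p_i'|,
\end{equation}
\begin{equation}\label{eq:tail}
\sum_{i:\,\rho(i,j)\ge s}\kappa_{ij}\le C(1+s)^{d-\alpha}\quad(s\ge0),\qquad\qquad \sum_i\kappa_{ij}\,\rho(i,j)^\sigma\le C .
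\end{equation}

\subsection{Rate region and multi-slot systems}

Let $\mathcal{R}$ be the convex hull of $\{r(p):p\in[0,1]^V\}$. The rate region $\Rbar$ is the set of nonnegative vectors that are dominated by a point of $\mathcal{R}$. No algorithm can sustain rates outside $\Rbar$. A vector $\lambda\ge0$ has slack $\eps$ if $\lambda+\eps\one\in\Rbar$. Throughout, $0<\eps\le1/2$.

As in \cite{CP}, we work with frames of $M$ slots. An {\it allocation} is an array $x=(x_{jm})$, where $x_{jm}\in\{0,1/K,\ldots,1\}$ is the power of link $j$ in slot $m$. We write $x_{\cdot m}$ for the power vector of slot $m$. The frame rate of link $j$ is
$$
R_j(x)=\frac1M\sum_{m=1}^Mr_j(x_{\cdot m}).
$$

\subsection{Two geometric tools}

Both tools serve only in the analysis. The first is a profile centered at a link. Its total mass does not depend on $N$, and it is nearly constant at the scale of interference.

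\begin{lemma}\label{lem:profile}
Let $o\in V$, $\ell\ge1$ and $\phi_j=(1+\rho(o,j)/\ell)^{-\alpha}$. Then $\Phi:=\sum_j\phi_j\le C\ell^d$, and for every $j$,
$$
\sum_i\kappa_{ij}|\phi_i-\phi_j|\le C\ell^{-\sigma}\phi_j .
$$
Moreover, $|\phi_i-\phi_j|\le C\phi_j\,\rho(i,j)/\ell$ whenever $\rho(i,j)\le\ell$.
\end{lemma}

The second tool cuts the network into small clusters that interfere little with each other.

\begin{lemma}\label{lem:partition}
For $\ell_0\ge2$ there is a random map $\pi:V\to V$ such that, for every $j$, we have $\rho(j,\pi(j))\le\ell_0$ and
$$
\sum_i\kappa_{ij}\,\Prob[\pi(i)\ne\pi(j)]\le C\ell_0^{-\sigma}\log\ell_0 .
$$
\end{lemma}

\section{Call-and-Vote}

\subsection{Algorithm}

Each link $j$ is given a target $\hat\lambda_j\in[0,A]$. Its {\it cost} under the allocation $x$ is
$$
u_j(x)=\exp\big(\beta(\hat\lambda_j-A-R_j(x))\big)\in(0,1].
$$
The link can compute this cost after one frame in which $x$ is used. The algorithm tries to lower the total cost $U=\sum_ju_j$. For large $\beta$, this favors the links whose surplus $R_j-\hat\lambda_j$ is smallest. A {\it burst} is a transmission at power $1$ that carries no data.

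\begin{algo}
{\bf Call-and-Vote (CV) algorithm.} (Executed at transmitter $j$)

\noindent Input: target $\hat\lambda_j$. Set $x_{jm}=0$ for all $m$, and perform $J$ rounds of the following steps.
\begin{itemize}
\item[1.] {\it Call} ($M$ slots). In each slot, burst with probability $\eta$ (a {\it call}), and otherwise stay silent. The link is {\it awake for $m$} if, in the $m$-th slot, it calls or measures interference at least $v_1$.
\item[2.] {\it Reference} ($M$ slots). Use the powers $x_{jm}$ and compute the resulting cost $u_j$.
\item[3.] {\it Trial} ($M$ slots). Draw $x'_{jm}$ uniformly from $\{0,1/K,\ldots,1\}$ if awake for $m$, and otherwise let $x'_{jm}=x_{jm}$. Use the powers $x'_{jm}$ and compute the resulting cost $u_j'$.
\item[4.] {\it Vote} ($2H$ slots). In each of the first $H$ slots, burst with probability $1-e^{-(u_j-u_j')^+}$. In each of the last $H$ slots, burst with probability $1-e^{-(u_j'-u_j)^+}$. Otherwise stay silent. A slot is {\it busy} if the link bursts or measures interference at least $v_2$.
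\item[5.] If the first half of the vote had more busy slots than the second, set $x_{jm}=x_{jm}'$ for all $m$.
\end{itemize}
Output: the powers $(x_{jm})_{m\le M}$.
\end{algo}

Bursts act as implicit signals, as do the power changes in the interference-triggered algorithm of \cite{CP}. They are never decoded or relayed, and a link does not know where they come from.

\subsection{Parameters}\label{sec:par}

All parameters are functions of the class and of an accuracy $\delta\in(0,1/3]$. Let $C_*$ be a large enough constant depending on the class. We choose, in this order, and no larger than needed:
\begin{itemize}
\item[(P1)] An integer $K$ and a radius $\ell_0\ge2$ with $1/K+\ell_0^{-\sigma}\log\ell_0\le\delta/C_*$.
\item[(P2)] $v_1=G^{-1}(1+\ell_0)^{-\alpha'}$, and a radius $\ell_1\ge\ell_0$ such that all the links at distance more than $\ell_1$ from a given link together cause it interference less than $v_1$. Put $n_1=\lceil G\ell_1^d\rceil$ and $q=(K+1)^{-n_1}$.
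\item[(P3)] A scale $\ell$ with $C_*n_1\ell_1^\alpha\ell^{-\sigma}\le q\delta$. In particular $\ell_0/\ell\le\delta/C_*$.
\item[(P4)] $\beta\ge1$ with $e^{\beta\delta}\ge C_*\ell^d/\delta$, and an integer $M\ge C_*\beta n_1/\delta$.
\item[(P5)] $\xi=qe^{-\beta(A+1)}/(2M)$ and $H=\lceil4/\xi^2\rceil$.
\item[(P6)] $v_2$ and $\eta$ as in Lemma~\ref{lem:round} below, and $J=\lceil(A+1)/(\eta q\delta)\rceil$.
\end{itemize}
By \eqref{eq:tail}, the radius $\ell_1$ is polynomial in $\ell_0$. Thus $K,\ell_0,\ell_1,n_1,\beta$ and $M$ are at most $\delta^{-C}$, while $1/q,\ell,1/\xi$ and $H$ are at most $\exp(\delta^{-C})$. Note that $\beta$ has to grow only like $\log\ell$. This is what lets us use an exponentially wide profile.

By (P2), a call by link $c$ wakes all of $B(c,\ell_0)$, and every link that is awake for $m$ lies within distance $\ell_1$ of a link that called in slot $m$.

\subsection{Local search interpretation}

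Let $\gamma_{c,m}(x)\ge0$ be the largest decrease of $U$ that can be obtained from $x$ by changing only the powers of $B(c,\ell_0)$ in slot $m$. In a large network many calls occur in every round, and their effects overlap. The next lemma says that, seen from any one link, a round nevertheless acts as a sum of separate local improvements.

\begin{lemma}\label{lem:round}
One can choose $v_2$ and $\eta\le1/\beta$, with $1/v_2$ and $1/\eta$ at most $\exp(\delta^{-C})$, so that the following holds for all targets. Let a round start from $x$ and end in $x^+$. There are random allocations $x^{c,m}$, for $c\in V$ and $m\le M$, such that:
\begin{itemize}
\item[(i)] $x^{c,m}$ differs from $x$ only in slot $m$ and on $B(c,\ell_1)$;
\item[(ii)] $\E[U(x^{c,m})-U(x)]\le-q\,\gamma_{c,m}(x)+\xi$;
\item[(iii)] for every link $j$,
$$
\Big|\E[u_j(x^+)-u_j(x)]-\eta\sum_{c,m}\E[u_j(x^{c,m})-u_j(x)]\Big|\le\eta\,\xi .
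$$
\end{itemize}
\end{lemma}

\section{Convergence time}

Local search can get stuck in general. In a geometric network, however, the local improvements available around a link add up to almost all that a central controller could gain there.

\begin{lemma}\label{lem:gain}
Let $\phi$ be the profile of Lemma~\ref{lem:profile}, with any center and with the scale $\ell$ of (P3). For every allocation $x$ and every $\mu\in\Rbar$,
$$
\sum_{c,m}\phi_c\,\gamma_{c,m}(x)\ge\beta\sum_j\phi_j\,u_j(x)\,\big(\mu_j-R_j(x)-\delta\big).
$$
\end{lemma}

Together, Lemmas \ref{lem:round} and \ref{lem:gain} make the potential $\sum_j\phi_ju_j$ contract. This gives a guarantee for each link individually. We allow random targets, since they will later be estimates of the arrival rates.

\begin{theorem}\label{th:cv}
A run of CV with accuracy $\delta$ lasts at most $\exp(\delta^{-C})$ slots. Let $\lambda$ have slack $\eps$. Suppose that the targets are independent of the coins of the run, and that $\E\hat\lambda_j=\lambda_j$ and $\E e^{\beta(\hat\lambda_j-\lambda_j)}\le3$ for all $j$. Then the output $x$ satisfies
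$$
\E\,r_j(x_{\cdot m})\ge\lambda_j+\eps-4\delta\qquad\text{for every link $j$ and every slot $m$.}
$$
\end{theorem}

The algorithm does not know $\eps$, yet it gives each link almost the largest surplus that can be given to all links at once. In the fully backlogged setting of \cite{CP} we obtain the following.

\begin{corollary}\label{cor:rate}
Let the target vector $R^t$ have slack $\eps$. Run CV $n$ times with accuracy $\eps/8$, and form a frame from the first slots of the $n$ outputs. Each link meets its target in this frame with probability at least $1-e^{-n\eps^2/2}$. Hence, for $0<\zeta\le1/2$, all $N$ links meet their targets with probability at least $1-\zeta$ after $\exp(\eps^{-C})\log(N/\zeta)$ slots.
\end{corollary}

\section{Throughput-optimality and delay}

We now give each transmitter a buffer, which is empty at time $t=1$.

{\it Arrival processes.} In slot $t$, an amount $a_j(t)\in[0,A]$ of data arrives at link $j$. The vectors $a(t)$ are i.i.d.\ over time, with mean $\lambda$, and are independent of the coins. They may be correlated across links.

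{\it Backlog and delay.} Let $S_j(t)$ be the service offered to link $j$ in slot $t$. The backlog evolves as $Q_j(t+1)=(Q_j(t)+a_j(t)-S_j(t))^+$. Under first-in first-out service, the data present in slot $t$ has left after
$$
D_j(t)=\min\Big\{z\ge1:\ \sum_{\tau=t}^{t+z-1}S_j(\tau)\ge Q_j(t)+a_j(t)\Big\}
$$
slots. An algorithm is {\it throughput-optimal} if $\sup_t\E Q_j(t)<\infty$ for all $j$ whenever $\lambda$ has positive slack.

\subsection{Algorithm}

The algorithm learns in a vanishing fraction of the slots, and sends data in the others. Stage $k$ consists of the slots $2^k\le t<2^{k+1}$. Put $h_k=3+\lceil k^\omega\rceil$ and $\delta_k=1/h_k$, for a small constant $\omega>0$. In stage $k$, the slots divisible by $h_k$ are {\it control slots}, and the others are {\it data slots}.

\begin{algo}
{\bf Staged Call-and-Vote (S-CV) algorithm.} (Executed at transmitter $j$ in stage $k\ge k_0$)
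\begin{itemize}
\item[1.] In the control slots, repeat the following $k^2$ times, with the parameters for accuracy $\delta_k$.
\begin{itemize}
\item[(i)] Stay silent for $\lceil\beta^2A^2\rceil$ control slots, and let $\hat\lambda_j$ be the average of the arrivals in these slots.
\item[(ii)] Run CV with target $\hat\lambda_j$, and let $x$ be its output.
\item[(iii)] Use the power $x_{j1}$ for one control slot. Append this power and the resulting rate to the table of stage $k$.
\end{itemize}
Stay silent in the remaining control slots.
\item[2.] In the data slots, go cyclically through the table of stage $k-1$, transmitting at the recorded power and rate. Send dummy bits if the buffer is empty.
\end{itemize}
\end{algo}

With $C$ as in Theorem~\ref{th:cv}, we take $\omega<1/C$. Step 1 then fits in the control slots of stage $k$ for all $k\ge k_0$, where $k_0$ depends only on the class. Links are silent before stage $k_0$, and in the data slots of that stage. All links use the same table entry in a given data slot, so the recorded rates are achievable. At time $t$, a link stores only $\mathrm{polylog}(t)$ numbers.

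\subsection{Performance}

\begin{theorem}\label{th:main}
There are an absolute constant $C_0$, and a constant $C$ depending only on the class, with the following property. Consider any network satisfying (A1) and (A2), of any size, and any arrival process whose mean has slack $\eps$. Under S-CV, for every link $j$ and all $t\ge\exp(\eps^{-C})$,
$$
\E\,Q_j(t)\le\frac{C_0A}{\eps}\qquad\text{and}\qquad\E\,D_j(t)\le\frac{C_0A}{\eps}.
$$
At all times, both expectations are at most $\exp(\eps^{-C})$. In particular, S-CV is throughput-optimal.
\end{theorem}

The geometry thus affects only the length of the transient. Afterwards, each link obeys a bound of the same order as for an isolated queue whose service rate exceeds its arrival rate by $\eps$.

\section{Lower bounds}

The order $1/\eps$ is optimal. Take a single link of maximal rate $1$, at which two units arrive with probability $(1-\eps)/2$ in each slot, and nothing arrives otherwise. Under any algorithm, the backlog dominates a reflected random walk whose stationary mean is $(1-\eps)/(2\eps)$. The delay is at least the backlog.

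The long transient cannot be avoided either. Call an algorithm {\it efficient} if its first $t$ slots can be simulated in randomized time polynomial in $N$, $t$ and $1/\eps$. It may be centralized, and it may know the gains, $\lambda$ and $\eps$. The next result is in the spirit of \cite{STT}, but holds within a geometric class.

\begin{theorem}\label{th:hard}
There is a class with $d=2$ and $\alpha=\alpha'=3$ for which the following holds. Suppose that an efficient algorithm guarantees $\sup_{j,t}\E Q_j(t)\le\bar Q(\eps)$ on all networks of the class, for all arrivals with slack $\eps$. If $\bar Q(\eps)$ is polynomial in $1/\eps$, then $\mathrm{NP}=\mathrm{RP}$. If $\bar Q(\eps)=\exp(\eps^{-o(1)})$, then every problem in $\mathrm{NP}$ has, for every $b>0$, a randomized algorithm running in time $\exp(O(n^b))$.
\end{theorem}

Since $Q_j(t)\le At$, the same conclusions apply to the time after which a mean backlog $O(1/\eps)$ is guaranteed. The class used in the proof has a ramp as its rate function $f$.

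\section{Conclusion}

In geometric SINR networks, full throughput, delay of optimal order and the absence of message passing can be had together, and the time needed to get there does not depend on the number of links. The result is one of principle: our constants are very large, and we have not tried to determine the best exponent in the transient. It also relies on a common slot counter, exact interference measurements and stationary traffic. It would be interesting to remove these assumptions, and to treat networks whose density or link lengths are unbounded.

\begin{thebibliography}{99}\small
\bibitem{AHM} E.~I. \'Asgeirsson, M.~M. Halld\'orsson and P.~Mitra. A fully distributed algorithm for throughput performance in wireless networks. arXiv:1203.3962, 2012.
\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. {\it SIAM J. Comput.} 34, 2005.
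\bibitem{CP} P.~Chaporkar and A.~Proutiere. Optimal distributed scheduling in wireless networks under the SINR interference model. arXiv:1305.0384, 2013.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. {\it J. Comput. System Sci.} 69, 2004.
\bibitem{GJS} M.~R. Garey, D.~S. Johnson and L.~Stockmeyer. Some simplified NP-complete graph problems. {\it Theoret. Comput. Sci.} 1, 1976.
\bibitem{HL} P.-K. Huang and X.~Lin. Improving the delay performance of CSMA algorithms: a virtual multi-channel approach. {\it IEEE INFOCOM}, 2013.
\bibitem{JLNSW} L.~Jiang, M.~Leconte, J.~Ni, R.~Srikant and J.~Walrand. Fast mixing of parallel Glauber dynamics and low-delay CSMA scheduling. arXiv:1008.0227, 2010.
\bibitem{JSSW} L.~Jiang, D.~Shah, J.~Shin and J.~Walrand. Distributed random access algorithm: scheduling and congestion control. {\it IEEE Trans. Inform. Theory} 56, 2010.
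\bibitem{JW} L.~Jiang and J.~Walrand. A distributed CSMA algorithm for throughput and utility maximization in wireless networks. {\it IEEE/ACM Trans. Networking} 18, 2010.
\bibitem{KLE} J.~Kwak, C.-H. Lee and D.~Y. Eun. Exploiting the past to reduce delay in CSMA scheduling: a high-order Markov chain approach. arXiv:1302.3250, 2013.
\bibitem{LJM} L.~B. Le, K.~Jagannathan and E.~Modiano. Delay analysis of maximum weight scheduling in wireless ad hoc networks. {\it CISS}, 2009.
\bibitem{LYSYY} D.~Lee, D.~Yun, J.~Shin, Y.~Yi and S.-Y. Yun. Provable per-link delay-optimal CSMA for general wireless network topology. {\it IEEE INFOCOM}, 2014.
\bibitem{LML} H.-W. Lee, E.~Modiano and L.~B. Le. Distributed throughput maximization in wireless networks via random power allocation. {\it IEEE Trans. Mobile Comput.} 11, 2012.
\bibitem{LM} M.~Lotfinezhad and P.~Marbach. Throughput-optimal random access with order-optimal delay. {\it IEEE INFOCOM}, 2011. arXiv:1009.5944.
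\bibitem{MS} D.~Mosk-Aoyama and D.~Shah. Computing separable functions via gossip. {\it ACM PODC}, 2006.
\bibitem{PST} S.~Plotkin, D.~Shmoys and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. {\it Math. Oper. Res.} 20, 1995.
\bibitem{QZC} L.~Qian, Y.~J. Zhang and M.~Chiang. Globally optimal distributed power control for nonconcave utility maximization. arXiv:1101.0204, 2011.
\bibitem{RR} S.~Ramakrishnan and V.~Ramaiyan. Completely uncoupled algorithms for network utility maximization. arXiv:1809.05716, 2018.
\bibitem{SBS} S.~Sanghavi, L.~Bui and R.~Srikant. Distributed link scheduling with constant overhead. {\it ACM SIGMETRICS}, 2007.
\bibitem{SS} D.~Shah and J.~Shin. Delay optimal queue-based CSMA. {\it Performance Evaluation Review} 38(1), 2010.
\bibitem{STT} D.~Shah, D.~N.~C. Tse and J.~N. Tsitsiklis. Hardness of low delay network scheduling. {\it IEEE Trans. Inform. Theory} 57, 2011.
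\bibitem{Tas} L.~Tassiulas. Linear complexity algorithms for maximum throughput in radio networks and input queued switches. {\it IEEE INFOCOM}, 1998.
\bibitem{TE} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. {\it IEEE Trans. Automat. Control} 37, 1992.
\bibitem{Zocca} A.~Zocca, S.~C. Borst, J.~S.~H. van Leeuwaarden and F.~R. Nardi. Delay performance in random-access grid networks. arXiv:1307.1532, 2013.
\end{thebibliography}

\appendix

\section*{Proof of Lemma \ref{lem:profile}}

The bound on $\Phi$ follows from (A1) by summing over the shells $2^n\ell<\rho(o,j)\le2^{n+1}\ell$, since $\alpha>d$. By the triangle inequality, $\phi_i/\phi_j$ lies between $(1+\rho(i,j)/\ell)^{-\alpha}$ and $(1+\rho(i,j)/\ell)^{\alpha}$. This gives the last claim.

Now fix $j$ and put $s=\ell+\rho(o,j)$, so that $\phi_j=(\ell/s)^\alpha$. If $\rho(i,j)\le s/2$, the mean value theorem gives
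$$
|\phi_i-\phi_j|\le C\phi_j\,\rho(i,j)/s\le C\phi_j\,(\rho(i,j)/\ell)^\sigma .
$$
By \eqref{eq:tail}, these links contribute at most $C\ell^{-\sigma}\phi_j$. Over the remaining links $i$, we have $\sum_i\kappa_{ij}\phi_j\le C\ell^{d-\alpha}\phi_j$ by \eqref{eq:tail}, and $\sum_i\kappa_{ij}\phi_i\le(2/s)^\alpha\Phi\le C\ell^{d-\alpha}\phi_j$. Finally, $\ell^{d-\alpha}\le\ell^{-\sigma}$. \ep

\section*{Proof of Lemma \ref{lem:partition}}

We use the construction of \cite{CKR,FRT}. Draw $s$ uniformly from $[\ell_0/2,\ell_0]$, and independently a uniformly random order on $V$. Let $\pi(j)$ be the first link of $B(j,s)$ in this order.

Fix $i$ and $j$. List the links within distance $\ell_0$ of the pair $\{i,j\}$ by increasing distance to the pair. There are at most $2G\ell_0^d$ of them. If $\pi(i)\ne\pi(j)$, then the first link $c$ of $B(i,s)\cup B(j,s)$ in the random order lies in exactly one of the two balls. For the $n$-th link $c$ of the list, this requires two independent events. First, $s$ must lie between $\rho(c,i)$ and $\rho(c,j)$, which has probability at most $2\rho(i,j)/\ell_0$. Second, $c$ must precede the $n-1$ links listed before it, which has probability $1/n$. Summing over $n$,
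$$
\Prob[\pi(i)\ne\pi(j)]\le\min\big\{1,\ C\log\ell_0\cdot\rho(i,j)/\ell_0\big\}\le C\log\ell_0\cdot(\rho(i,j)/\ell_0)^\sigma .
$$
The lemma follows from \eqref{eq:tail}. \ep

\section*{Proof of Lemma \ref{lem:round}}

Costs are at most $1$. Hence, by \eqref{eq:lip}, any two allocations satisfy
\begin{equation}\label{eq:ulip}
|u_j(y)-u_j(x)|\le\frac{C\beta}{M}\sum_{(i,m):\,y_{im}\ne x_{im}}\kappa_{ij}.
\end{equation}
We use radii $L_0,L_1,L_2,L_3$, with $L_0\ge4\ell_1$ and each at least four times the previous one. Put $v_2=G^{-1}(1+2L_1)^{-\alpha'}$. Take $L_2$ so large that all the links at distance more than $L_2/2$ from a given link together cause it interference less than $v_2$. The remaining choices are made at the end.

\medskip\noindent
{\it Step 1: the allocations $x^{c,m}$.} Let $\mathcal{E}_{c,m}$ be the event that $c$ calls in slot $m$, and that there is no other call in $B(c,L_3)$ in any of the $M$ slots. On this event, let $W$ be the set of links of $B(c,\ell_1)$ that are awake for $m$. By (P2), $W\supseteq B(c,\ell_0)$, and the pairs $(i,m)$ with $i\in W$ are the only awake pairs in $B(c,L_3/2)$.

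Draw $W$ from its conditional law given $\mathcal{E}_{c,m}$. Obtain $y$ from $x$ by drawing the powers of $W$ in slot $m$ uniformly. Then hold an {\it ideal vote}. In it, each link $j\in V$ bursts as in step 4 of CV, with $u_j=u_j(x)$ and $u_j'=u_j(y)$, and a slot is busy if any link at all bursts. Let $x^{c,m}=y$ if the first half has more busy slots than the second, and $x^{c,m}=x$ otherwise. Property (i) is clear.

\medskip\noindent
{\it Step 2: proof of (ii).} Condition on $y$, and put
$$
b^+=\sum_j(u_j(x)-u_j(y))^+,\qquad b^-=\sum_j(u_j(y)-u_j(x))^+ .
$$
Then $b:=b^+-b^-=U(x)-U(y)$. By \eqref{eq:ulip}, \eqref{eq:tail} and (P4), $b^\pm\le C\beta n_1/M\le1$. The slots of the vote are independent. They are busy with probability $1-e^{-b^+}$ in the first half and $1-e^{-b^-}$ in the second. The difference of the two counts therefore has variance at most $H/2$, and its mean has the sign of $b$ and absolute value at least $H|b|/e$.

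By Chebyshev's inequality, for $b\ne0$ the vote selects the worse allocation with probability at most $\min\{1,4/(Hb^2)\}$. Such a mistake costs $|b|$. Hence
$$
\E[U(x^{c,m})\mid y]\le\min\{U(x),U(y)\}+2/\sqrt H\le\min\{U(x),U(y)\}+\xi .
$$
Since $B(c,\ell_0)\subseteq W$ and $|W|\le n_1$, with probability at least $q$ the allocation $y$ is one that attains $\gamma_{c,m}(x)$. This proves (ii).

\medskip\noindent
{\it Step 3: an isolated call.} Condition on $\mathcal{E}_{c,m}$, and couple the actual round with Step 1 by using the same $W$ and the same trial powers on $W$. The actual trial allocation then agrees with $y$ on $B(c,L_3/2)$. By \eqref{eq:ulip} and \eqref{eq:tail}, each $j\in B(c,L_2)$ computes a trial cost within $C\beta L_3^{d-\alpha}$ of $u_j(y)$. Its reference cost is exactly $u_j(x)$. So the actual and the ideal bursts of all the links of $B(c,L_2)$ can be made to coincide, except with probability $CH\beta L_2^dL_3^{d-\alpha}$.

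Links outside $B(c,L_1)$ are at distance at least $L_1/2$ from $W$. So the probability that one of them bursts in the ideal vote is at most
$$
H\sum_{j\notin B(c,L_1)}|u_j(y)-u_j(x)|\le CH\beta n_1L_1^{d-\alpha}.
$$
Suppose that neither exception occurs, and consider a slot of the vote. If it is busy in the ideal vote, then a link of $B(c,L_1)$ actually bursts, and by the choice of $v_2$ the slot is busy for every link of $W$. If it is not, then no link of $B(c,L_2)$ actually bursts, and by the choice of $L_2$ the slot is busy for no link of $W$. All the links of $W$ therefore take the ideal decision, and $x^+$ agrees with $x^{c,m}$ on $B(c,L_3/2)$.

Put $\chi=H\beta\,(n_1L_1^{d-\alpha}+L_2^dL_3^{d-\alpha})$. Using \eqref{eq:ulip} once more, we get for $j\in B(c,L_0)$,
\begin{equation}\label{eq:iso}
\big|\E[u_j(x^+)\mid\mathcal{E}_{c,m}]-\E\,u_j(x^{c,m})\big|\le C\chi .
\end{equation}

\noindent
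{\it Step 4: proof of (iii).} Fix $j$. We split $\E[u_j(x^+)-u_j(x)]$ into three cases.

(a) Some $\mathcal{E}_{c,m}$ with $c\in B(j,L_0)$ occurs. These events are disjoint, because $L_3\ge2L_0$. Each has probability between $\eta(1-\eta MGL_3^d)$ and $\eta$. By \eqref{eq:iso}, they contribute
$$
\eta\sum_{c\in B(j,L_0)}\sum_m\E[u_j(x^{c,m})-u_j(x)],
$$
up to an error of $C\eta ML_0^d(\chi+\eta ML_3^d)$.

(b) There is a call in $B(j,L_0)$, but (a) does not hold. Then there is a second call within distance $L_3$ of the first. This has probability at most $C\eta^2M^2L_0^dL_3^d$.

(c) There is no call in $B(j,L_0)$. Then every awake link is at distance at least $L_0/2$ from $j$. Each pair $(i,m)$ is awake with probability at most $\eta n_1$. By \eqref{eq:ulip} and \eqref{eq:tail}, this case contributes at most $C\eta\beta n_1L_0^{d-\alpha}$ in absolute value.

It remains to bound the terms of (iii) with $c\notin B(j,L_0)$. They involve only links at distance at least $L_0/2$ from $j$, and each link lies in at most $n_1$ of the balls $B(c,\ell_1)$. So these terms also total at most $C\eta\beta n_1L_0^{d-\alpha}$.

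Altogether, the left side of (iii) is at most
$$
C\eta\Big[\beta n_1L_0^{d-\alpha}+M H\beta n_1L_0^dL_1^{d-\alpha}+MH\beta L_0^dL_2^dL_3^{d-\alpha}+\eta M^2L_0^dL_3^d\Big].
$$
Choose $L_0$, then $L_1$ (which fixes $v_2$ and $L_2$), then $L_3$, then $\eta\le1/\beta$, so that the four terms are in turn at most $\eta\xi/4$. Each of $L_0,\ldots,L_3$, $1/v_2$ and $1/\eta$ is polynomial in $n_1,\beta,M,H$ and $1/\xi$. They are therefore at most $\exp(\delta^{-C})$. \ep

\section*{Proof of Lemma \ref{lem:gain}}

Write $u_j=u_j(x)$ and $Y=\sum_j\phi_ju_j$. Fix a slot $m$ and a vector $p\in[0,1]^V$. Let $p'$ be $p$ rounded down to multiples of $1/K$. By \eqref{eq:lip} and \eqref{eq:tail}, $|r_j(p')-r_j(p)|\le C/K$.

Let $\pi$ be as in Lemma~\ref{lem:partition}, and put $P_c=\pi^{-1}(c)\subseteq B(c,\ell_0)$. Consider the allocation obtained from $x$ by giving the links of $P_c$ the powers $p'$ in slot $m$. Let $\Delta_{cj}\in[-1,1]$ be the resulting change in the rate of link $j$ in that slot. Since $\beta\le M$, and $1-e^{-z}\ge z-z^2$ for $|z|\le1$,
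$$
\gamma_{c,m}(x)\ge\sum_ju_j\big(1-e^{-\beta\Delta_{cj}/M}\big)\ge\frac\beta M\sum_ju_j\Big(\Delta_{cj}-\frac\beta M|\Delta_{cj}|\Big).
$$
By \eqref{eq:lip},
$$
\Delta_{cj}\ge r_j(p')-r_j(x_{\cdot m})-C\sum_{i\notin P_c}\kappa_{ij}\quad(j\in P_c),\qquad\quad|\Delta_{cj}|\le C\sum_{i\in P_c}\kappa_{ij}\quad(j\notin P_c).
$$
Multiplying by $\phi_c$ and summing over $c$, we get
\begin{align*}
\frac M\beta\sum_c\phi_c\gamma_{c,m}(x)\ \ge\ &\sum_j\phi_{\pi(j)}u_j\Big(r_j(p')-r_j(x_{\cdot m})-\frac\beta M\Big)\\
&-C\sum_ju_j\sum_{i:\,\pi(i)\ne\pi(j)}\kappa_{ij}\big(\phi_{\pi(i)}+\phi_{\pi(j)}\big).
\end{align*}
By Lemma~\ref{lem:profile}, $|\phi_{\pi(i)}-\phi_i|\le C\phi_i\ell_0/\ell$ for all $i$. So replacing $\phi_{\pi(j)}$ by $\phi_j$ in the first sum costs at most $CY\ell_0/\ell$. In the second sum, $\phi_{\pi(i)}+\phi_{\pi(j)}\le C(\phi_j+|\phi_i-\phi_j|)$. By Lemmas \ref{lem:partition} and \ref{lem:profile}, the expectation of that sum over $\pi$ is at most $C(\ell_0^{-\sigma}\log\ell_0+\ell^{-\sigma})Y$. The left side does not depend on $\pi$. Therefore
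$$
\frac M\beta\sum_c\phi_c\gamma_{c,m}(x)\ge\sum_j\phi_ju_j\big(r_j(p)-r_j(x_{\cdot m})\big)-C\Big(\frac1K+\frac\beta M+\frac{\ell_0}\ell+\ell_0^{-\sigma}\log\ell_0\Big)Y .
$$
By (P1), (P3) and (P4), the last term is at most $\delta Y$. Averaging over $m$ proves the lemma for $\mu=r(p)$. The right side of the lemma is affine and nondecreasing in $\mu$, so the inequality extends to $\mathcal{R}$ and then to $\Rbar$. \ep

\section*{Proof of Theorem \ref{th:cv}}

A run lasts $(3M+2H)J\le\exp(\delta^{-C})$ slots. Fix a link $o$, and let $\phi$ be the profile with center $o$ and scale $\ell$. Put $\mu=\lambda+\eps\one$ and $Y(x)=\sum_j\phi_ju_j(x)$. Until the last paragraph, we condition on the targets.

\medskip\noindent
{\it Drift over one round.} For each $c$ and $m$,
$$
Y(x^{c,m})-Y(x)=\phi_c\big[U(x^{c,m})-U(x)\big]+\sum_j(\phi_j-\phi_c)\big[u_j(x^{c,m})-u_j(x)\big].
$$
The allocations $x^{c,m}$ and $x$ differ in one slot only, so $u_j(x^{c,m})=u_j(x)e^{z}$ for some $|z|\le\beta/M\le1$. Moreover, $\kappa_{ij}\le(1+\ell_1)^\alpha\kappa_{cj}$ for $i\in B(c,\ell_1)$. By \eqref{eq:lip},
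$$
|u_j(x^{c,m})-u_j(x)|\le\frac{C\beta}M\,n_1\ell_1^\alpha\,\kappa_{cj}\,u_j(x).
$$
By Lemma~\ref{lem:profile} and (P3), the sums over $j$ above, added over all $c$ and $m$, are thus at most
$$
C\beta n_1\ell_1^\alpha\ell^{-\sigma}Y(x)\le q\beta\delta\,Y(x).
$$
We combine this with parts (ii) and (iii) of Lemma~\ref{lem:round}, and then apply Lemma~\ref{lem:gain}:
\begin{align}
\E[Y(x^+)-Y(x)]&\le\eta\Big[-q\sum_{c,m}\phi_c\gamma_{c,m}(x)+q\beta\delta\,Y(x)+(M+1)\Phi\xi\Big]\nonumber\\
&\le-\eta q\beta\sum_j\phi_ju_j(x)\big(\mu_j-R_j(x)-2\delta\big)+2\eta M\Phi\xi .\label{eq:drift}
\end{align}

\noindent
{\it Contraction.} Put $\bar u_j=\exp(\beta(\hat\lambda_j-A-\mu_j+3\delta))$ and $\bar Y=\sum_j\phi_j\bar u_j$. We claim that
$$
u_j(x)\big(\mu_j-R_j(x)-2\delta\big)\ge\delta u_j(x)-2\bar u_j .
$$
This is clear if $R_j(x)\le\mu_j-3\delta$. Otherwise $u_j(x)\le\bar u_j$, and the claim follows from $\mu_j-R_j(x)-3\delta\ge-2$.

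Since $\mu_j\le1$, we have $\bar Y\ge\Phi e^{-\beta(A+1)}$. By (P5), the last term of \eqref{eq:drift} is then at most $\eta q\beta\bar Y$. Hence
$$
\E\,Y(x^+)\le(1-\eta q\beta\delta)\,Y(x)+3\eta q\beta\,\bar Y .
$$
Initially $Y\le\Phi$. By (P6), $(1-\eta q\beta\delta)^J\le e^{-\beta(A+1)}$. So the output $x$ satisfies
$$
\E\,u_o(x)\le\E\,Y(x)\le\Phi e^{-\beta(A+1)}+\frac3\delta\bar Y\le\frac4\delta\bar Y .
$$

\noindent
{\it Conclusion.} Multiply by $e^{\beta A}$ and average over the targets. By the assumption on the targets, Lemma~\ref{lem:profile} and (P4),
$$
\E\,e^{\beta(\hat\lambda_o-R_o(x))}\le\frac{12\,\Phi}\delta\,e^{-\beta(\eps-3\delta)}\le e^{-\beta(\eps-4\delta)} .
$$
Jensen's inequality gives $\E R_o(x)\ge\lambda_o+\eps-4\delta$. Finally, the initial allocation and the transition law of a round are invariant under permutations of the $M$ slots. The vectors $x_{\cdot1},\ldots,x_{\cdot M}$ therefore have the same law, and $\E\,r_o(x_{\cdot m})=\E R_o(x)$ for every $m$. \ep

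\section*{Proof of Corollary \ref{cor:rate}}

By Theorem~\ref{th:cv}, the rates of link $j$ in the $n$ slots are independent variables in $[0,1]$, with mean at least $R_j^t+\eps/2$. The first claim is Hoeffding's inequality. For the second, take $n=\lceil2\eps^{-2}\log(N/\zeta)\rceil$ and apply a union bound. \ep

\section*{Proof of Theorem \ref{th:main}}

Fix a link $j$ and drop the index $j$, so that $\lambda$ now denotes its arrival rate. Note that $\lambda+\eps\le1$. Put
$$
b=\lambda+\frac\eps8,\qquad\theta=\frac{\eps}{16A(\lambda+\eps)},
$$
$$
Z^a(t)=\max_{1\le s\le t}\sum_{\tau=s}^{t-1}(a(\tau)-b),\qquad Z^S(t)=\max_{1\le s\le t}\sum_{\tau=s}^{t-1}(b-S(\tau)).
$$
Since $Q(t)=\max_s\sum_{\tau=s}^{t-1}(a(\tau)-S(\tau))$, we have $Q(t)\le Z^a(t)+Z^S(t)$. We will bound the two terms separately, so their dependence does not matter. We use the following consequence of Doob's inequality: if the i.i.d.\ steps $X$ of a random walk satisfy $\E e^{\theta X}\le1$, then its maximum exceeds $z$ with probability at most $e^{-\theta z}$.

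\medskip\noindent
{\it Arrivals.} As $\theta A\le1$, we have $\E e^{\theta a(\tau)}\le\exp(\theta\lambda(1+\theta A))\le e^{\theta b}$. Hence $\Prob[Z^a(t)>z]\le e^{-\theta z}$ for all $t$.

\medskip\noindent
{\it Tables.} Let $t$ belong to stage $k\ge\eps^{-C}$, with $C$ large. Then every stage $k'\in[k/2,k]$ satisfies $k'>k_0$, $\delta_{k'-1}\le\eps/16$ and $h_{k'}-1\ge8/\eps$. Such a stage uses a table with $n=(k'-1)^2$ entries.

The runs that produced these entries used disjoint sets of arrivals and coins, so the entries are i.i.d. By Hoeffding's lemma, the target of each link $i$ satisfies $\E e^{\beta(\hat\lambda_i-\E\hat\lambda_i)}\le e^{1/8}$. Theorem~\ref{th:cv} therefore applies. The rates $s_1,\ldots,s_n\in[0,1]$ recorded by our link have mean at least $\lambda+3\eps/4$. In particular,
\begin{equation}\label{eq:mgf}
\E e^{-\theta s_1}\le\exp\big(-\theta(1-\theta/2)\,\E s_1\big)\le e^{-\theta(\lambda+\eps/4)} .
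\end{equation}
Let $\mathcal{G}$ be the event that, for all $k'\in[k/2,k]$, the average of these $n$ rates is at least $\lambda+\eps/2$. By Hoeffding's inequality,
$$
\Prob[\mathcal{G}^c]\le k\exp\big(-(k/2-1)^2\eps^2/8\big)\le4^{-k-1}\le t^{-2}.
$$

\noindent
{\it Service.} Consider an interval inside one of these stages. If it has $y$ data slots, it has at most $1+\eps y/8$ control slots, and each control slot adds $b\le1$ to $\sum(b-S)$. So, over this interval,
\begin{equation}\label{eq:interval}
\sum_\tau(b-S(\tau))\le1+\sum_{\text{data slots }\tau}\big(\lambda+\eps/4-S(\tau)\big).
\end{equation}
On $\mathcal{G}$, any $n$ consecutive data slots contribute at most $-n\eps/4$ to the right side. Thus, on $\mathcal{G}$, \eqref{eq:interval} is at most $1+k^2$ for every such interval. For the whole of stage $k-1$, which has at least $2^{k-2}$ data slots, it is at most $1+2k^2-\eps2^{k-4}$.

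The slots before stage $\lceil k/2\rceil$ contribute at most $2^{k/2+1}$ in total. Consequently, on $\mathcal{G}$, any interval that starts before stage $k-1$ and ends with the last slot of that stage has
$$
\sum_\tau(b-S(\tau))\le2^{k/2+1}+k(1+2k^2)-\eps2^{k-4}\le0 .
$$
To bound $Z^S(t)$ on $\mathcal{G}$, it therefore suffices to consider intervals that start in stage $k-1$ or $k$. Split such an interval at the boundary between these stages, apply \eqref{eq:interval} to both parts, and discard full cycles of the tables. This gives
$$
Z^S(t)\le2+Z'+Z''\qquad\text{on }\mathcal{G}.
$$
Here $Z'$ is the largest partial sum of the terms $\lambda+\eps/4-s_i$, read backwards over one cycle of the table used in stage $k$, starting from the position reached at time $t$. The variable $Z''$ is defined in the same way at the end of stage $k-1$. Each is the maximum of a random walk with i.i.d.\ steps. By \eqref{eq:mgf}, each exceeds $z$ with probability at most $e^{-\theta z}$.

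\medskip\noindent
{\it Backlog.} Since $Q(t)\le At$, we obtain
$$
\E\,Q(t)\le2+\frac3\theta+At\cdot t^{-2}\le\frac{51A}{\eps}.
$$

\noindent
{\it Delay.} Let $z\ge1$ be an integer. If $D(t)>z$, then $\sum_{\tau=s}^{t}a(\tau)>\sum_{\tau=s}^{t+z-1}S(\tau)$ for some $s\le t$. This implies $Z^a(t+1)+Z^S(t+z)>b(z-1)$. We apply the bounds above to $Z^S$ at time $t+z$. As $\theta\le1/16$ and $\theta b\ge\eps/(128A)$,
$$
\Prob[D(t)>z]\le3e^{-\theta(b(z-1)-2)/3}+(t+z)^{-2}\le4e^{-\eps(z-1)/(384A)}+(t+z)^{-2}.
$$
Summing over $z$ gives $\E D(t)\le1600A/\eps$.

Both bounds hold for all $t\ge t_0$, where $t_0\le\exp(\eps^{-C})$. For $t<t_0$, we have $Q(t)\le At_0$, and $D(t)\le t_0+D(t_0)$ because $t+D(t)$ is nondecreasing in $t$. Increasing $C$ completes the proof. \ep

\section*{Proof of Theorem \ref{th:hard}}

Deciding whether a connected graph of maximum degree $4$ is $3$-colorable is NP-complete \cite{GJS}. Let $\Gamma$ be such a graph, with $n$ vertices.

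\medskip\noindent
{\it The network.} We first build a graph whose vertices are links. Each vertex $v$ of $\Gamma$ gives a triangle of links $(v,1),(v,2),(v,3)$. Orient the edges of $\Gamma$ arbitrarily. For each edge $vv'$ and each color $i$, join $(v,i)$ to $(v',i)$ by a path with $2n$ inner links. Then $N\le15n^2$.

Let $\rho$ be the distance in this graph. A ball of radius $s\in[1,n]$ meets at most one triangle, and has at most $3+24s$ links. A larger ball has at most $N\le15s^2$ links. So (A1) holds with $d=2$ and an absolute constant.

Take $N_0=1$, $A=1$ and $f(z)=\min\{1,(4z-1)^+\}$. Put $g_{jj}=1$, $g_{ij}=4$ for adjacent links, and $g_{ij}=c_0(1+\rho(i,j))^{-3}$ for the other pairs. By \eqref{eq:tail}, we can choose the absolute constant $c_0>0$ so that the gains of the last kind sum to at most $1$ at every receiver. Then (A2) holds with $\alpha=\alpha'=3$ and an absolute constant $G$.

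A link has positive rate only if its SINR exceeds $1/4$, which requires its power to exceed that of each of its neighbors. So the links with positive rate always form an independent set. Conversely, if exactly the links of an independent set transmit, at power $1$, then each has SINR at least $1/2$ and rate $1$.

\medskip\noindent
{\it The traffic.} Put $\mu_j=1/3$ on the triangles. Along each path, starting next to $(v,i)$, give the inner links the values $2/3,1/3,\ldots,2/3,1/3$. Call {\it tight} the triangles, and all the edges of each path except the last. There are at most $N$ tight cliques, and $\mu$ sums to $1$ on each of them.

An independent set that meets every tight clique selects one color for each vertex. If it contains $(v,i)$, then it contains every second inner link of each path leaving $(v,i)$, including the last one, and so it does not contain $(v',i)$. The selected coloring is thus proper. Conversely, a proper coloring extends to an independent set that meets every tight clique. Averaging these sets over the three cyclic shifts of the colors shows that $\mu\in\mathcal{R}$ when $\Gamma$ is $3$-colorable.

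Let $\eps=1/(180n^2)$, and use the constant arrivals $a_j(t)=\mu_j-\eps$.

\medskip\noindent
{\it The reduction.} Simulate the algorithm for $t=\lceil\bar Q(\eps)/\eps\rceil$ slots. Pick one of them uniformly at random, and accept if the links with positive rate in that slot meet every tight clique. We never accept unless $\Gamma$ is $3$-colorable.

If $\Gamma$ is $3$-colorable, the arrivals have slack $\eps$, so $\E Q_j(t+1)\le\eps t$. The expected rate of link $j$ in the chosen slot is then at least $\mu_j-2\eps$. Each tight clique has at most three links, and at most one of them has positive rate. So it is missed with probability at most $6\eps$, and we accept with probability at least $1-6\eps N\ge1/2$. The running time is polynomial in $n$ and $\bar Q(1/(180n^2))$, which gives both claims. \ep

\end{document}
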